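\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Cat}{Cat}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\cK}{\mathsf{K}}
\newcommand{\cI}{\mathsf{I}}
\newcommand{\cB}{\mathsf{B}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pk}{\mathbb{P}_k}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\hole}{[\,]}
\newcommand{\gen}[1]{\langle #1\rangle}
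\newcommand{\runs}{\rightsquigarrow}

\begin{document}

\title{A positive proportion of $\lambda$-terms are universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed $\lambda$-term $M$ is universal, or a one-point basis, if every closed $\lambda$-term is $\beta$-convertible to an applicative combination of copies of $M$. A random closed term is known to be strongly normalizing and to avoid any prescribed closed subterm. We prove that, for the same distribution, a positive proportion of all closed terms are nevertheless universal. We also prove that a positive proportion lie at the other extreme: the lazy evaluation of every combination of their copies terminates. Thus universality obeys no zero-one law in the $\lambda$-calculus. The obstruction disappears when the two affine combinators $\cC$ and $\cK$ are added: almost every term forms a basis with them.
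\end{abstract}

\maketitle

\section{Introduction}

A century ago, Sch\"onfinkel \cite{Sch} observed that a single combinator is enough to express all the others. Many closed $\lambda$-terms with this property have been constructed since (see \cite{Bar,Fok,Gol}). Each of them is a complete programming language, whose programs are unlabeled binary trees. These terms are designed for the purpose, typically by packing $\cS$ and $\cK$ into a tuple, and they do not tell us whether universality is exceptional or common.

How common universality is has been asked for several models of computation. Wolfram's principle of computational equivalence \cite{Wol} asserts that it is ubiquitous, and Riedel and Zenil \cite{RZ} give experimental evidence that it has density $1$. Theyssier \cite{The} and Boyer and Theyssier \cite{BT} prove that it has density $1$ in several families of cellular automata with local symmetries. Their proofs show that a large random member of the family contains a prescribed universal automaton.

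We answer the question, as far as orders of magnitude go, for the $\lambda$-calculus. Our starting point is the work of David, Grygiel, Kozik, Raffalli, Theyssier and Zaionc \cite{DGKRTZ}, who asked what a typical program does. They proved that almost every closed term is strongly normalizing and that almost none contains a given closed subterm. So a random term contains no copy of $\cS$, of $\cK$ or of a known one-point basis, and it appears to be computationally trivial. Later work has dealt with counting and sampling \cite{GL}, with restricted classes of terms \cite{BGGG,Bod}, and with normalization for other notions of size \cite{BGLZ,BGZ}. We know of no earlier result on the proportion of universal terms. Whether a finite set of closed normal forms is a basis is undecidable \cite{Sta}.

We use the distribution of \cite{DGKRTZ}: $M$ is uniform among the closed terms of size $n$, variables having size $0$. We prove that there is a constant $c>0$ for which the following hold.
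\begin{enumerate}[(1)]
\item For large $n$, with probability at least $c$, every closed term is $\beta$-convertible to a combination of copies of $M$ (Theorem~\ref{main}).
\item For large $n$, with probability at least $c$, every combination of $M$, $\cB$, $\cK$ and $\cI$ terminates under lazy evaluation. In particular $M$ is not universal (Theorem~\ref{total}).
\item With probability tending to $1$, the set $\{M,\cC,\cK\}$ is a basis (Theorem~\ref{withCK}).
\end{enumerate}
It follows that $r(n)$ independent random terms form a basis with probability tending to $1$ if and only if $r(n)\to\infty$. Our constant $c$ is very small, and we do not prove that the proportion of universal terms converges.

The main difficulty is in (1). The few fragments of $M$ from which we obtain $\cS$ and $\cK$ lie under about $n/\ln n$ abstractions. B\"ohm's technique for extracting a subterm \cite[\S10.3]{Bar} feeds the term with selectors and permutators, but here the only available arguments are built from $M$ itself. We therefore work in stages. If $k$ is the unary height of $M$, fragments found at depths $k^{1/2}$, $k^{2/3}$ and $k^{3/4}$ give better and better tools, each allowing us to reach the next one. The last of them takes us to depths of order $k$.

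Several ideas are borrowed. Programming with accidental fragments of a large piece of code, driven by a prepared stack, is the principle of return-oriented programming \cite{Sha}. The three exponents are the thresholds for small trees in a random graph \cite{ER}. Our probabilistic model is a Boltzmann model \cite{DFLS}, and nested radicals like those of Section~\ref{calculus} are studied, for fixed height, in \cite{BGGG}.

Section~\ref{lambda} contains the definitions, a sufficient condition for termination and a sufficient condition for being a basis. Section~\ref{densities} recalls the results of \cite{DGKRTZ} that we use. In Section~\ref{calculus} we show that the upper part of a random term consists of asymptotically independent pieces. Section~\ref{programming} is deterministic, and shows that terms containing a certain pattern are universal. The main theorems are proved in Section~\ref{results}. Section~\ref{cl} compares them with the situation in combinatory logic, and Section~\ref{discussion} lists open questions.

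\section{$\lambda$-calculus and bases}\label{lambda}

\subsection{$\lambda$-calculus}

We refer to \cite{Bar} for the basic theory. Terms are taken up to renaming of bound variables. Between terms, $\equiv$ denotes identity and $=$ denotes $\beta$-convertibility. The $\eta$-rule is never used. We write
\[
\cI\equiv\lambda x.x,\quad \cK\equiv\lambda xy.x,\quad \cS\equiv\lambda xyz.xz(yz),\quad
\cB\equiv\lambda xyz.x(yz),\quad \cC\equiv\lambda xyz.xzy .
\]
The \emph{size} of a term or context is its number of abstractions and applications. The \emph{unary height} of a term is the largest number of abstractions on a branch of its tree. A term or context without abstractions is \emph{$\lambda$-free}. The set of closed terms is $\Lambda$, the set of those of size $n$ is $\Lambda_n$, and $L_n=\#\Lambda_n$.

\begin{defi}
An \emph{algebra} is a subset of $\Lambda$ which is stable under application and convertibility. The least algebra containing a set $X$ is denoted by $\gen X$. The set $X$ is a \emph{basis} if $\gen X=\Lambda$, and a term $M$ is \emph{universal} if $\gen M=\Lambda$.
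\end{defi}

The set $\{\cS,\cK\}$ is a basis \cite[\S8.1]{Bar}.

\subsection{Descending $\lambda$-terms}

\begin{defi}
The \emph{balance} of an occurrence of a variable in a term $t$ is computed along the path from the root of $t$ to this occurrence. We count $+1$ for each application at which the path goes left, and $-1$ for each abstraction. A term is \emph{descending} if, for each of its subterms $\lambda x.s$, all free occurrences of $x$ in $s$ have balance at most $0$ in $s$.
\end{defi}

The terms $\cB$, $\cK$ and $\cI$ are descending, while $\cS$, $\cC$ and $\lambda x.xx$ are not. The next proof is a reducibility argument, indexed in the manner of \cite{AM}.

\begin{prop}\label{desc}
If $X$ is a set of closed descending terms, then every term of $\gen X$ reduces to an abstraction. In particular $X$ is not a basis.
\end{prop}

\begin{proof}
Let $\R_h=\Lambda$ for $h<0$. For $h\ge0$, let $\R_h$ be the set of closed terms $t$ which are convertible to an abstraction and satisfy $t\,u\in\R_i$ for all $0\le i<h$ and $u\in\R_i$. These sets are stable under convertibility and decrease with $h$.

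Let $t$ be descending and let $h$ be an integer. Let $\sigma$ be a substitution such that $\sigma(x)\in\R_{h+b}$ whenever $x$ has a free occurrence of balance $b$ in $t$. We show by induction on $t$ that $t[\sigma]\in\R_h$. We may assume $h\ge 0$.
\begin{enumerate}[$\bullet$]
\item If $t$ is a variable, this is the hypothesis.
\item If $t\equiv t_1t_2$, then $t_1[\sigma]\in\R_{h+1}$ and $t_2[\sigma]\in\R_h$ by induction, so $t[\sigma]\in\R_h$.
\item If $t\equiv\lambda x.s$, let $0\le i<h$ and $u\in\R_i$, and extend $\sigma$ to $\sigma'$ by $\sigma'(x)=u$. An occurrence of $x$ in $s$ has balance $b\le0$, so $u\in\R_{i+b}$. If another variable $y$ has a free occurrence of balance $b$ in $s$, then $\sigma(y)\in\R_{h+b-1}\subseteq\R_{i+b}$. By induction, $t[\sigma]\,u=s[\sigma']\in\R_i$.
\end{enumerate}
Combinations of elements of $X$ are closed and descending, so they belong to $\R_0$. We conclude by the Church--Rosser theorem. The term $(\lambda x.xx)(\lambda x.xx)$ is therefore not in $\gen X$.
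\end{proof}

By standardization, a closed term reduces to an abstraction exactly when its lazy evaluation, that is, its weak head reduction, terminates.

\subsection{A criterion for bases}

\begin{nota}
Let $\A$ be an algebra. A \emph{chain} is a finite list of elements of $\A$. A \emph{polynomial} in $x$ is a term built by application from the variable $x$ and elements of $\A$. For a term $t$ and a non-empty list $\vec c$ we put $t^{\vec c}\equiv\lambda y.\,t\,y\,\vec c$, where $y$ is fresh. Note that $(t^{\vec c})^{v}=t^{\vec c\,v}$.
\end{nota}

\begin{lem}\label{criterion}
Let $\A$ be an algebra containing $\cK$ and $\cI$, and let $f,g,y$ be variables. Assume that
\begin{enumerate}[\em(i)]
\item for every $v\in\A$, the term $f^v$ is convertible to a polynomial in $f$;
\item there are a polynomial $G(f)$ and non-empty chains $\vec a$, $\vec b$ with $G(f)\,g\,\vec a\,y\,\vec b=f\,y\,(g\,y)$.
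\end{enumerate}
Then $\A=\Lambda$.
\end{lem}

\begin{proof}
By (i), $f^{\vec c}$ is convertible to a polynomial in $f$ for every non-empty chain $\vec c$. By (ii),
\begin{equation}\label{Sfg}
\cS\,f\,g=\bigl(G(f)^{\vec a}\,g\bigr)^{\vec b}.
\end{equation}
Hence $\cS\,u\,v\in\A$ for all $u,v\in\A$. It follows that $\lambda x.p\in\A$ for every polynomial $p$ in $x$, because $\lambda x.x=\cI$, $\lambda x.u=\cK u$ for closed $u$, and $\lambda x.pq=\cS(\lambda x.p)(\lambda x.q)$.

In particular $R\equiv\lambda f.f^{\vec b}$ is in $\A$. Abstracting $g$ in \eqref{Sfg} shows that $\cS u\in\A$ for every $u\in\A$. So $D\equiv\cS(\cK R)$ is in $\A$. Since $D\,t=\lambda g.(t\,g)^{\vec b}$, equation \eqref{Sfg} gives $\cS=\lambda f.\,D\,(G(f)^{\vec a})\in\A$.
\end{proof}

\section{Densities}\label{densities}

The \emph{lower density} of a set $X\subseteq\Lambda$ is $\liminf_n\#(X\cap\Lambda_n)/L_n$. When the limit exists it is the \emph{density} of $X$. We use the following results.

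\begin{fact}[\cite{DGKRTZ}]\label{known}\hfill
\begin{enumerate}[\em(i)]
\item For every $\varepsilon\in(0,4)$ we have $L_n\ge(1-o(1))\bigl((4-\varepsilon)n/\ln n\bigr)^{n-n/\ln n}$.
\item The terms whose size $n$ and unary height $k$ satisfy $n/(3\ln n)\le k\le 3n/\ln n$ have density~$1$.
\item For every fixed $m$, the strongly normalizing terms which begin with at least $m$ abstractions have density $1$.
\end{enumerate}
\end{fact}

\section{Proofs using calculus}\label{calculus}

\subsection{Frames}

A \emph{frame} is a context generated by the grammar $F::=\hole\mid F\,A\mid A\,F$. The terms $A$ are its \emph{side terms}, and the frame $\hole$ is \emph{trivial}. For $j\le k$, let $\T_j^k$ be the set of terms of unary height at most $k-j$ whose free variables are among $x_1,\dots,x_j$.

Let $M$ be a closed term of unary height $k$. Its \emph{spine} is the path from the root to the leftmost abstraction that has $k-1$ abstractions above it. Cutting along the spine, we write
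\begin{equation}\label{decomp}
M\equiv F_0[N_1],\qquad N_j\equiv\lambda x_j.F_j[N_{j+1}]\quad(1\le j<k),\qquad N_k\equiv\lambda x_k.Z .
\end{equation}
Here $Z\in\T_k^k$, and $F_j$ is the frame of \emph{level} $j$. It is \emph{admissible}: its side terms to the left of the hole are in $\T_j^{k-1}$, and those to the right are in $\T_j^k$. Conversely, every choice of admissible frames and of $Z\in\T^k_k$ comes from exactly one closed term of unary height $k$. We put $m_j=\size(F_j)$.

Fix $k$, let $z=1/(4k)$, and give the \emph{weight} $z^s$ to each term or frame of size $s$. Let $q_j/z$ be the total weight of $\T_j^k$, and put $q_{k+1}=0$. A term is a binary tree whose leaves carry variables or abstractions. Writing $\Cat(s)$ for the Catalan numbers, we get by downward induction
\[
q_j=\sum_{s\ge0}\Cat(s)\bigl(z(j+q_{j+1})\bigr)^{s+1}=\frac12\Bigl(1-\sqrt{1-\tfrac{j+q_{j+1}}{k}}\Bigr)\le\frac12,
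\qquad q_k=\frac12 .
\]
For $j<k$, the frames with all side terms in $\T_j^k$ have total weight $1/(1-2q_j)$. There are $\binom{2s}{s}j^s$ $\lambda$-free frames of size $s$ on $j$ variables, so the $\lambda$-free frames have total weight $(1-j/k)^{-1/2}$. The total weight $\Phi_j$ of the admissible frames of level $j$ therefore satisfies
\begin{equation}\label{Phi}
\Bigl(1-\frac jk\Bigr)^{-1/2}\le\Phi_j\le\frac1{1-2q_j}\le\Bigl(1-\frac{j+1/2}{k}\Bigr)^{-1/2}.
\end{equation}

\begin{defi}
Under the probability $\Pk$, the components $F_0,\dots,F_{k-1},Z$ are independent, and each is chosen with probability proportional to its weight.
\end{defi}

Conditionally on $\size(M)=n$, the term $M$ is then uniform among the closed terms of size $n$ and unary height $k$. By \eqref{Phi},
\begin{equation}\label{free}
\Pk(F_j\text{ is $\lambda$-free})\ge\Bigl(1-\frac1{2(k-j)}\Bigr)^{1/2},
\end{equation}
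which is at least $1-1/k$ if $j\le k/2$. Conditionally on $F_j$ being $\lambda$-free, we have
\begin{equation}\label{pgf}
\Ex\,\theta^{m_j}=\Bigl(\frac{1-p}{1-p\theta}\Bigr)^{1/2}\qquad\text{with }p=j/k,\quad 0\le p\theta<1,
\end{equation}
and, given its shape, the $m_j$ variable leaves of $F_j$ are independent and uniform in $\{x_1,\dots,x_j\}$.

\subsection{The unary height}

\begin{lem}\label{height}
The terms whose size $n$ and unary height $k$ satisfy
\begin{equation}\label{range}
\frac{n}{3\ln n}\le k\le\frac{3n}{2\ln n}
\end{equation}
have density $1$.
\end{lem}

\begin{proof}
By \eqref{Phi}, $\prod_j\Phi_j\le(2^kk^k/k!)^{1/2}\le(2e)^{k/2}$. The weight of $\T_k^k$ is $2k$. So there are at most $(4k)^{n-k}(2e)^{k/2}\,2k$ closed terms of size $n$ and unary height $k$. For $k=\xi n/\ln n$ with $3/2\le\xi\le3$, the logarithm of this bound is
\[
n\ln(4n/\ln n)+n(\ln\xi-\xi)+o(n),
\]
and $\ln\xi-\xi<-1.09$. Fact~\ref{known}(i) gives $\ln L_n\ge n\ln(4n/\ln n)-n-o(n)$. These values of $k$ thus account for an exponentially small proportion of $\Lambda_n$, and Fact~\ref{known}(ii) excludes the remaining ones.
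\end{proof}

\subsection{The first frames are independent}

\begin{prop}\label{indep}
We have $\Pk(E\mid\size(M)=n)=\Pk(E)+o(1)$ as $n\to\infty$, uniformly over $k$ satisfying \eqref{range} and over events $E$ that depend only on the frames of level at most $k/4$.
\end{prop}

\begin{proof}
Call a quantity \emph{negligible} if it is $O(\exp(-k^\gamma))$ for some fixed $\gamma>0$. Let $X=\sum_{j\le k/4}m_j$, and let $r(x)=\Pk(\size(M)-X=x)$.

\smallskip
\emph{Step 1: $\Pk(\size(M)=n)\ge cn^{-2}$ for some $c>0$.}
By \eqref{free}, all the frames are $\lambda$-free with probability at least $(2k)^{-1/2}$. Given this, \eqref{pgf} shows that $k+\sum_jm_j$ has mean
\[
k+\sum_{j<k}\frac{j}{2(k-j)}\le k+\frac k2(1+\ln k)\le\frac{4n}5
\]
for large $n$. So this sum is at most $n$ with conditional probability at least $1/5$. Finally, $\Pk(\size(Z)=s)=\frac12\Cat(s)4^{-s}$ is at least a constant times $n^{-3/2}$ for every $s\le n$.

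\smallskip
\emph{Step 2: there is an integer $\mu$ such that $\Pk(|X-\mu|>k^{2/3})$ is negligible.}
Let $h=\lfloor k/2\rfloor$ and $j\le k/4$. Consider first the frames whose side terms all lie in $\T_j^h$. By \eqref{Phi} with $h$ in place of $k$, their total weight is at most $2$ even when $z$ is replaced by $1/(4h)\ge2z$. So those of size at least $s$ have probability at most $2^{1-s}$.

Any other frame has a side term of the form $F'_j[\lambda x_{j+1}.\cdots F'_h[\lambda x_{h+1}.t]\cdots]$. Since $1/(1-2q_i)\le2$ for $i\le h$, such side terms have total weight at most $2k(2z)^{h-j+1}$. The rest of the frame contributes a factor at most $8z$. Hence $\Pk(m_j>k^{1/10})$ is negligible. The claim follows from Hoeffding's inequality for the independent variables $\min(m_j,k^{1/10})$.

\smallskip
\emph{Step 3: up to a negligible error, $r(x)\le(1+o(1))\,r(x+d)$, uniformly in $x$ and $|d|\le k^{2/3}$.}
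Let $w=\lfloor k^{1/4}\rfloor$, $j_0=k-2w$ and $p=j_0/k$. A frame of level $j\in[j_0,j_0+w)$ is \emph{plain} if it is $\lambda$-free and uses only $x_1,\dots,x_{j_0}$. By \eqref{Phi}, each of these $w$ frames is plain with probability at least $1/2$. The size of a plain frame has the generating function \eqref{pgf} with the present value of $p$. Let $s_0=\lfloor k/(32w)\rfloor$. As $\binom{2s}s4^{-s}\le(s+1)^{-1/2}$, a plain frame has size less than $s_0$ with probability at most $2\sqrt{s_0(1-p)}\le1/2$. So, except with negligible probability, at least $w/5$ frames are plain and of size at least $s_0$. In that case the total size $Y$ of the plain frames is at least $k/200$.

Now condition on the set of plain levels and on all the components that are not plain frames. If there are $\nu\ge1$ plain levels, then $Y$ has a negative binomial law $\pi$, and
\[
\frac{\pi(y+1)}{\pi(y)}=p\,\frac{y+\nu/2}{y+1}=1+O(k^{-3/4})\qquad\text{for }y\ge k/400 .
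\]
Thus $\pi(y)\le(1+o(1))\pi(y+d)$ for $y\ge k/200$ and $|d|\le k^{2/3}$. Averaging gives the claim.

\smallskip
The variable $\size(M)-X$ is independent of the frames of level at most $k/4$. By Step 2, and by Step 3 used in both directions,
\[
\Pk(E\text{ and }\size(M)=n)=\Ex\bigl(\mathbf 1_E\,r(n-X)\bigr)=(1+o(1))\,r(n-\mu)\,\Pk(E)
\]
up to a negligible error. Divide this by the same formula for the sure event. By Step 1 the errors remain negligible.
\end{proof}

\begin{cor}\label{transfer}
For each $k$, let $E_k$ be an event depending only on the frames of level at most $k/4$. The set of closed terms which satisfy $E_k$, where $k$ is their unary height, has lower density at least $\liminf_k\Pk(E_k)$.
\end{cor}

\begin{proof}
Combine Lemma~\ref{height} and Proposition~\ref{indep}.
\end{proof}

\section{Proofs using programming}\label{programming}

In this section $M\in\Lambda_n$ is fixed and decomposed as in \eqref{decomp}, with $F_0$ trivial. We put $\A=\gen M$, and chains are taken in this algebra.

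\begin{nota}
We write $t\runs t'$ if $t\,\vec c=t'$ for some chain $\vec c$. This relation is reflexive, transitive and stable under substitution. The letter $J$ stands for some term whose value is irrelevant. It may change from one occurrence to the next.
\end{nota}

\subsection{Descents}

A \emph{descent} supplies arguments to $M$ so as to move along its spine, much as Krivine's machine \cite{Kri} would. Its state consists of a subterm $s$ on the spine, a substitution $\sigma$ giving \emph{values} to the variables bound above $s$, and a list $\vec Q$ of \emph{pending} terms. The term $M$, applied to the arguments supplied so far, is always convertible to $s[\sigma]\,\vec Q$. We start with $s\equiv M$ and nothing pending. There are three moves, each leading to the subterm $s'$.
\begin{enumerate}[$\bullet$]
\item If $s\equiv\lambda x_j.s'$, the first pending term is removed and becomes the value of $x_j$. If nothing is pending, we say that $x_j$ is \emph{open}, and we supply a value of our choice.
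\item (\emph{Left move}) If $s\equiv s'A$, then $A[\sigma]$ is put in front of the pending terms.
\item (\emph{Right move}) If $s\equiv A\,s'$, we must find a term $t$ such that $A[\sigma]\;s'[\sigma]\;\vec Q\runs s'[\sigma]\;t$. We supply the corresponding chain. The term $t$, called the \emph{residue}, is then the only pending term. We call $A[\sigma]$ the \emph{function} of the move.
\end{enumerate}
Only right moves can fail. The number $\ell_j$ of terms pending at $\lambda x_j$ does not depend on our choices, and
\begin{equation}\label{pending}
\ell_1=0,\qquad \ell_{j+1}\le\max(\ell_j-1,0)+m_j .
\end{equation}

\begin{lem}\label{clear}
Call a level $j$ \emph{clear} if $m_{j-d}+\dots+m_{j-1}<d$ for all $1\le d\le j$. If \eqref{pending} holds and $j$ is clear, then $\ell_j=0$.
\end{lem}

\begin{proof}
Let $j>1$, and take the last $i<j$ with $\ell_i\le1$. Then $\ell_j\le m_i+\dots+m_{j-1}-(j-1-i)<1$.
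\end{proof}

\subsection{Equipped terms}

\begin{defi}
A \emph{pattern} with \emph{sites} $1,\dots,r$ is a family of non-trivial frames $G_i$, indexed by some of the sites, such that the free variables of $G_i$ are among $y_1,\dots,y_i$.

A \emph{realization} of the pattern in $M$ is a sequence of levels $40\le s_1<\dots<s_r<k$, with gaps at least $40$, such that $F_{s_i}\equiv G_i$ for every $G_i$ when each $y_l$ is read as $x_{s_l}$. These frames of $M$ are \emph{special}. The other frames of level less than $s_r$ are \emph{ordinary}.

An occurrence of $x_i$ in an ordinary frame $F_j$ is an \emph{arc}, with \emph{ends} $i$ and $j$ and with \emph{level} $j$. Two distinct arcs are \emph{adjacent} if an end of one is within distance $2$ of an end of the other. The realization is \emph{isolated} if
\begin{enumerate}[(a)]
\item all ordinary frames are $\lambda$-free;
\item no arc has an end within distance $3$ of any $s_i$;
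\item all the levels $s_i$ are clear.
\end{enumerate}
\end{defi}

In an isolated realization the variables $y_i$ are open and occur in no ordinary frame. Moreover, the ordinary frames within distance $3$ of any $s_i$ are trivial.

\begin{defi}
The \emph{main pattern} has $22$ sites and the nine frames below. The exponents will be used in Section~\ref{results}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
\text{sites}&\text{exponent}&\text{frames}\\ \hline
1,2&1/2&G_2\equiv y_1\hole\\
3,4,5&2/3&G_5\equiv y_3\,(y_4\hole)\\
6,\dots,13&3/4&G_8\equiv y_6\hole\,y_7,\quad G_{10}\equiv y_9\hole,\quad G_{12}\equiv y_{11}\hole\,y_{10},\quad G_{13}\equiv y_8\hole\\
14,15,16&1&G_{16}\equiv y_{14}\hole\,y_{16}\,y_{15}\\
17,\dots,20&1&G_{20}\equiv y_{17}\hole\,y_{19}\,(y_{18}\,y_{19})\\
21,22&1&G_{22}\equiv(\lambda x.y_{21})\hole
\end{array}
\]
The term $M$ is \emph{equipped} if it has an isolated realization of the main pattern in which
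\begin{enumerate}[(E1)]
\item there is no arc of level less than $s_2$;
\item no two arcs of level less than $s_5$ are adjacent;
\item among the arcs of level less than $s_{13}$, each is adjacent to at most one other.
\end{enumerate}
\end{defi}

For the rest of this section $M$ is equipped, and such a realization is fixed.

\begin{lem}\label{short}
The following hold in a descent, up to level $s_{13}$.
\begin{enumerate}[\em(i)]
\item At a right move at most one term is pending, and none if the frame has size $1$.
\item If $x_j$ is not open, its value was created by a move in $F_{j-1}$ or $F_{j-2}$. If moreover some arc is an occurrence of $x_j$, then the frame of this move is ordinary, and all its arcs are adjacent to that occurrence.
\end{enumerate}
\end{lem}

\begin{proof}
An ordinary frame of size $s$ contains $s$ pairwise adjacent arcs. By (E3) and (b), the frames concerned have size at most $2$, and a frame of size $2$ is followed by a trivial one. By induction on the level, nothing is pending when a non-trivial frame is entered, and whatever is pending after it is consumed by the next two abstractions. This gives (i) and the first part of (ii). The second part follows from (b), since an occurrence of $x_j$ has $j$ as an end.
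\end{proof}

\subsection{Selectors}

The frame $G_2$ lets us pass control to an argument, but it leaves a useless residue. The frame $G_5$ lets us choose the head of the residue.

\begin{lem}\label{selector}
There is $V\in\A$ such that, for all terms $u,t$, every list $\vec Q$ of length at most $1$ and every $w\in\A$,
\[
V\,u\,t\,\vec Q\runs t\,(w\,J).
\]
\end{lem}

\begin{proof}
By (E1), $M\equiv\lambda x_1\dots x_{s_2}.\,y_1N_{s_2+1}$. Let $T$ be $M$ applied to $s_1-1$ copies of $M$. Then $T\,t\runs t\,J$ for every $t$.

By (E2) and Lemma~\ref{short}, the frames of level less than $s_5$ have size at most $1$, and all the variables occurring in them are open. The variables $x_{s_3-1}$, $y_3$, $x_{s_3+1}$ and $y_4$ are open and do not occur in these frames. Supply fresh variables $u,t,q,w$ for these four, and $T$ for every other open variable. Each right move before level $s_5$ then has the function $T$ and nothing pending, so it succeeds. Since $F_{s_3-1}$ and $F_{s_3}$ are trivial, on entering $F_{s_5}$ we have chains with
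\[
M\,\vec a\;u\,t\,q\;\vec b\;w\;\vec c=t\,(w\,J).
\]
Take $V\equiv M\vec a$ and substitute for $u,t,q,w$. If $\vec Q$ is empty, substitute $M$ for $q$.
\end{proof}

A term of the form $V u$ is called a \emph{selector}. A descent is \emph{standard} if its residues are selectors and the open variables receive the following values, except for those $y_i$ whose values we specify. An open variable $x$ receives $V$ if some ordinary frame of level less than $s_{13}$ has the form $(x\,x')\hole$. Otherwise it receives $VM$.

\begin{lem}\label{standard}
A standard descent succeeds at all right moves in ordinary frames of level less than $s_{13}$. It succeeds at a right move in a special frame of such a level if the function is a selector. Both statements remain true if the descent is stopped on entering $F_s$, where $s\in\{s_8,s_{10}\}$, and resumed from $N_{s+1}[\sigma]\,Q$ with an arbitrary term $Q$.
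\end{lem}

\begin{proof}
By Lemmas~\ref{short}(i) and~\ref{selector}, with $w=V$, a right move whose function is a selector can be made with a selector as residue. So it is enough to check that the function $A[\sigma]$ of a right move in an ordinary frame is a selector. We use (E3) and Lemma~\ref{short}(ii), considering only arcs of level less than $s_{13}$.

The two arcs of a frame $(x\,x')\hole$ are adjacent to each other, hence to no other arc. So $x$ is open and occurs in no other of these frames. There are three cases.
\begin{enumerate}[$\bullet$]
\item $A$ is not a variable. Then the frame is $(x\,x')\hole$, and $A[\sigma]=V\sigma(x')$.
\item $A$ is an open variable. By the remark above, its value is $VM$.
\item $A$ is a variable which is not open. Its value is either a residue, which is a selector, or $A'[\sigma]$ for a side term $A'$ of an earlier ordinary frame. In the second case all the leaves of $A'$ are adjacent to the arc $A$, so $A'$ is a single variable. The arc $A'$ is adjacent to $A$, hence to no other arc. This variable is therefore open, with value $VM$.
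\end{enumerate}
An uninterrupted descent leaves $F_{s_8}$ or $F_{s_{10}}$ with exactly one pending term, which becomes the value of $x_{s+1}$. This variable occurs in no ordinary or special frame, so replacing its value by $Q$ does not affect the argument.
\end{proof}

\subsection{Pairs}

Deeper in $M$, the same variable has to select different arguments at different occurrences. We need a term which stores all its arguments and lets the chain decide which of them is used.

\begin{defi}
A term $u'$ \emph{leads to} $u$ if $u'Q\runs u\,J$ for every term $Q$. This relation is reflexive and transitive.
\end{defi}

\begin{lem}\label{push}
For every $h\in\A$ and every chain $\vec c$, there is $h'\in\A$ with the following property. For every term $u$, we have $h'u=h\,u'\,\vec c$ for some $u'$ which leads to $u$.
\end{lem}

\begin{proof}
Suppose first that $\vec c$ has one element $v$. Make a standard descent to $\lambda y_8$ with $y_6:=h$ and $y_7:=v$. Let $h'$ be $M$ applied to the arguments supplied. Then $h'u=h\,u'\,v$, where $u'\equiv N_{s_8+1}[\sigma]$ and $\sigma(y_8)=u$. Resuming the descent from $u'Q$, we enter $F_{s_{13}}$ with the term $u\,J$. So $u'$ leads to $u$.

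The general case follows by induction on the length of the chain, the empty chain being trivial. If $h''$ works for $h$ and $\vec c$, apply the first case to $h''$ and $v$. We get $h'u=h''u'v=h\,u''\,\vec c\,v$, where $u''$ leads to $u'$ and $u'$ leads to $u$.
\end{proof}

\begin{defi}
A term $\Pi$ is a \emph{pair} of $u$ and $v$ if it leads to $u$, and $\Pi\,Q\runs v\,(w\,J)$ for every term $Q$ and every $w\in\A$.
\end{defi}

\begin{lem}\label{pair}
For every $h\in\A$ there is $P(h)\in\A$ with the following property. For all terms $u,v$, we have $P(h)\,u\,v=h\,\Pi$ for some pair $\Pi$ of $u$ and $v$.
\end{lem}

\begin{proof}
Make a standard descent with $y_8:=u'$, $y_9:=h$ and $y_{10}:=v$, where $u'$ and $v$ are fresh variables. On entering $F_{s_{10}}$ we have chains with
\[
M\,\vec a\;u'\;\vec b\;v=h\,\Pi,\qquad\text{where }\Pi\equiv N_{s_{10}+1}[\sigma].
\]
Resume from $\Pi\,Q$, with $Q$ a fresh variable. If $y_{11}:=VM$, we cross $F_{s_{12}}$ and enter $F_{s_{13}}$ with the term $u'J$. If instead $y_{11}:=V$, we enter $F_{s_{12}}$ with the term $V\,J\,v$, and $V\,J\,v\runs v\,(w\,J)$ by Lemma~\ref{selector}. These relations persist when terms are substituted for $u'$, $v$ and $Q$. So $\Pi$ is a pair of $u'$ and $v$, whatever these terms are.

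Let $P(h)$ be given by Lemma~\ref{push} for the term $M\vec a$ and the chain $\vec b$. Then $P(h)\,u\,v=M\vec a\,u'\,\vec b\,v$, where $u'$ leads to $u$. A pair of $u'$ and $v$ is then also a pair of $u$ and $v$.
\end{proof}

\begin{lem}\label{permutator}
There is $U\in\A$ such that, for all $2\le i\le r\le 2n+1$ and all terms $t_1,\dots,t_r$,
\[
U\,t_1\dots t_r\runs t_i\,(U\,J).
\]
\end{lem}

\begin{proof}
Let $U$ be obtained from $VM$ by applying the operation $P$ exactly $2n$ times. Supplying copies of $M$, we may assume that $r=2n+1$. By Lemma~\ref{pair}, $U\,t_1\dots t_r=VM\,\Pi_r$, where $\Pi_1\equiv t_1$ and $\Pi_l$ is a pair of $\Pi_{l-1}$ and $t_l$. Since $\Pi_r$ leads to $\Pi_i$, we have
\[
VM\,\Pi_r\runs\Pi_r\,J\runs\Pi_i\,J\runs t_i\,(U\,J).\qedhere
\]
\end{proof}

\subsection{Equipped terms are universal}

\begin{prop}\label{equipped}
Every equipped term is universal.
\end{prop}

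\begin{proof}
Make a descent in which open variables receive $UM$ and residues have the form $UJ$. We claim that it reaches $\lambda y_{22}$. All the frames on the way are $\lambda$-free. By induction on the moves, every value, pending term and function has the form $U\,t_1\dots t_r$ with $r\ge1$. Here $r-1$ is at most the total size of the side terms met so far, so $r\le n$. At most $n$ terms are pending. Hence every right move succeeds, with a residue $UJ$, by Lemma~\ref{permutator}.

Each of $y_{14},\dots,y_{21}$ is open, and none occurs in a frame before the special frame that mentions it. If we stop at that frame, we may therefore give it any value. Let $u,f,g,v,y$ be variables. We make three descents:
\begin{enumerate}[$\bullet$]
\item to $\lambda y_{22}$, with $y_{21}:=u$;
\item to $\lambda y_{16}$, with $y_{14}:=\cK f$ and $y_{15}:=v$;
\item to the frame $F_{s_{20}}$, with $y_{17}:=\cK f$, $y_{18}:=g$ and $y_{19}:=y$.
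\end{enumerate}
They produce chains such that
\begin{align}
M\,\vec a_0\,u\,\vec a_1&=\lambda y.(\lambda x.u)\,J=\cK u,\label{idK}\\
M\,\vec b_0\,(\cK f)\,\vec b_1\,v\,\vec b_2&=\lambda y.\,\cK f\,J\,y\,v=f^v,\label{idC}\\
M\,\vec c_0\,(\cK f)\,\vec c_1\,g\,\vec c_2\,y\,\vec c_3&=\cK f\,J\,y\,(g\,y)=f\,y\,(g\,y).\label{idS}
\end{align}
The chains $\vec a_1$, $\vec c_2$ and $\vec c_3$ are non-empty, since the variables following $y_{21}$, $y_{18}$ and $y_{19}$ are open.

By \eqref{idK}, $\cK t\in\A$ for all $t\in\A$. By \eqref{idC}, it follows that $t^v\in\A$ for all $t,v\in\A$. Hence $\cK=(M\vec a_0)^{\vec a_1}$ and $\cI=\cK^M$ belong to $\A$. Now \eqref{idC} and \eqref{idS} are the hypotheses of Lemma~\ref{criterion}.
\end{proof}

\section{The density of universal terms}\label{results}

\subsection{Realizations of a pattern}

Consider a pattern with $r\le22$ sites, whose frames have total size $e\le18$. Fix exponents $0<\alpha_1\le\dots\le\alpha_r\le1$ and a constant $0<\delta\le1/16$. Let $W_i$ be the set of integers in
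\[
\Bigl[\tfrac{2i}{50}\,\delta k^{\alpha_i},\ \tfrac{2i+1}{50}\,\delta k^{\alpha_i}\Bigr].
\]
A \emph{placement} is a sequence $s\in W_1\times\dots\times W_r$. For large $k$ the sets $W_i$ are disjoint, and every placement starts above $40$ and increases with gaps at least $40$. All probabilities below refer to $\Pk$, with $k$ large.

\begin{lem}\label{background}
Let $\varepsilon=\delta k^{\alpha_r-1}$. Given that a placement $s$ is a realization, it is isolated with probability $1-O(\sqrt\varepsilon)$. For the main pattern, with its exponents, it is isolated and satisfies {\em(E1)--(E3)} with probability $1-O(\sqrt\delta)$. The implied constants are absolute.
\end{lem}

\begin{proof}
All the levels involved are at most $\varepsilon k$. By \eqref{free}, condition (a) fails with probability at most $\varepsilon$. We condition on (a) as well. The ordinary frames remain independent.

By \eqref{pgf}, for $\nu\le3$ the $\nu$-th factorial moment of $m_j$ is at most $(2j/k)^\nu$. Hence the expected number of $\nu$-tuples of distinct arcs with prescribed ends is at most $(2/k)^\nu$. There are $O(\varepsilon k)$ choices of ends that violate (b), so (b) fails with probability $O(\varepsilon)$.

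Suppose that $s_i$ is not clear, so that for some $d$ the $d$ preceding frames have total size at least $d$. If one of them is special then $d\ge40$, and the special ones contribute at most $18$. In all cases the ordinary ones have total size at least $d/2$. For $\theta=1/(2\varepsilon)$, formula \eqref{pgf} gives $\Ex\,\theta^{m_j}\le\sqrt2$. So $s_i$ fails to be clear with probability at most $\sum_{d\ge1}2^{d/2}\theta^{-d/2}=O(\sqrt\varepsilon)$.

Finally, a violation of (E1), (E2) or (E3) is a set of $\nu=1$, $2$ or $3$ arcs respectively, connected by adjacency, with all ends at most $L=\delta k^{\nu/(\nu+1)}$. There are $O(L^{\nu+1})$ choices for these ends. The expected number of violations is thus $O(\delta^{\nu+1})$.
\end{proof}

For a set $\Gamma$ of frames of the pattern, let $e(\Gamma)$ be their total size. A site $i$ is \emph{involved} in $\Gamma$ if $G_i\in\Gamma$ or if $y_i$ occurs in a frame of $\Gamma$. Let $\alpha(\Gamma)$ be the sum of the exponents of the sites involved.

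\begin{lem}\label{second}
Suppose that each placement, given that it is a realization, has a certain property with probability at least $\tau>0$. Let $p_k$ be the probability that some placement is a realization with this property.
\begin{enumerate}[\em(i)]
\item If $\alpha(\Gamma)\ge e(\Gamma)$ for all $\Gamma$, then $p_k\ge c\,\tau^2$, where $c>0$ does not depend on $k$ or $\tau$.
\item If $\alpha_r<1$ and $\alpha(\Gamma)>e(\Gamma)$ for all non-empty $\Gamma$, then $p_k\ge(1-o(1))\,\tau^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y$ count the placements which are realizations with the property, and put $\mu=z^e\prod_i\#W_i$. A placement is a realization with probability $z^e/\prod\Phi_{s_i}$, the product being over the frames of the pattern. By \eqref{Phi}, $\Ex Y\ge2^{-r}\tau\mu$. If $\alpha_r<1$, then $\Ex Y\ge(1-o(1))\tau\mu$.

For two placements $s$ and $s'$, let $\Gamma$ be the set of frames $G_i$ with $s_i=s'_i$. They can both be realizations only if they agree at every site involved in $\Gamma$. As the $W_i$ are disjoint, the probability that both are realizations is at most $z^{2e-e(\Gamma)}$. Therefore
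\[
\Ex Y^2\le\mu^2\sum_\Gamma\frac{(4k)^{e(\Gamma)}}{\prod_{i\text{ involved in }\Gamma}\#W_i}
=\mu^2\Bigl(1+\sum_{\Gamma\ne\emptyset}O\bigl(k^{e(\Gamma)-\alpha(\Gamma)}\bigr)\Bigr),
\]
with constants depending on $\delta$. Both claims follow from $p_k\ge(\Ex Y)^2/\Ex Y^2$.
\end{proof}

\subsection{Universal terms}

\begin{mainthm}\label{main}
The set of universal terms has positive lower density.
\end{mainthm}

\begin{proof}
Choose $\delta$ so small that the second probability in Lemma~\ref{background} is at least $1/2$. We check the hypothesis of Lemma~\ref{second}(i) for the main pattern. Distinct frames involve disjoint sets of sites, except that $G_8$ and $G_{13}$ share the site $8$, and $G_{10}$ and $G_{12}$ share the site $10$. So it is enough to consider the following cases.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c|c|c|c}
\Gamma&G_2&G_5&G_{10}\text{ or }G_{13}&G_8\text{ or }G_{12}&\{G_8,G_{13}\}\text{ or }\{G_{10},G_{12}\}&G_{16}&G_{20}&G_{22}\\ \hline
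e&1&2&1&2&3&3&4&2\\
\alpha&1&2&3/2&9/4&3&3&4&2
\end{array}
\]
Hence, with probability bounded away from $0$, some placement shows that $M$ is equipped. This event depends only on the frames of level at most $k/4$. Corollary~\ref{transfer} and Proposition~\ref{equipped} give the result.
\end{proof}

\begin{cor}
There is a set of positive lower density of strongly normalizing terms $M$ for which it is undecidable whether a given combination of copies of $M$ has a normal form.
\end{cor}

\begin{proof}
If $M$ is universal, fixing expressions of $\cS$ and $\cK$ gives an effective translation of closed terms into convertible combinations of copies of $M$. Having a normal form is undecidable for closed terms. Apply Theorem~\ref{main} and Fact~\ref{known}(iii).
\end{proof}

\subsection{Terminating algebras}

\begin{mainthm}\label{total}
The set of terms convertible to a closed descending term has positive lower density. For every such $M$, the lazy evaluation of every term of $\gen{M,\cB,\cK,\cI}$ terminates. In particular, the set of non-universal terms has positive lower density.
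\end{mainthm}

\begin{proof}
Let $\delta=1/24$. For integers $b\in[\delta k/2,\delta k]$ and $1\le a\le b/2$, let $E_{a,b}$ be the event that $F_0,\dots,F_{b-1}$ are $\lambda$-free and $F_b\equiv(\lambda x.x_a)\hole$. These events are disjoint, and for large $k$ there are at least $\delta^2k^2/10$ of them. By \eqref{Phi} and \eqref{free}, each has probability at least $z^2/4$. So the probability of their union is bounded away from $0$.

Condition on $E_{a,b}$. The redex at level $b$ erases the rest of the spine, so $M$ reduces to
\[
M'\equiv\lambda x_1.F_1[\cdots F_{b-1}[\lambda x_b.x_a]\cdots].
\]
We bound the balance of each leaf of $M'$ in the body of its binder. For the last leaf $x_a$ it is at most $\sum_{j<b}m_j-b/2$. Since $\Ex\,m_j\le j/k$, Markov's inequality shows that this is positive with probability at most $\delta$.

An occurrence of $x_{j-d}$ in $F_j$ has balance at most $m_{j-d}+\dots+m_j-d$. By \eqref{pgf}, $\Ex\,2^{m_j}\le\sqrt2$ and $\Ex(m_j2^{m_j})\le3j/k$. The expected number of such occurrences with positive balance is therefore at most
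\[
\sum_{1\le j<b}\ \sum_{0\le d<j}\frac1j\,\Ex\bigl(m_j\,2^{m_{j-d}+\dots+m_j-d}\bigr)
\le\frac{3b}k\sum_{d\ge0}2^{-d/2}\le11\delta .
\]
Thus $M'$ is descending with conditional probability at least $1-12\delta=1/2$. We conclude by Corollary~\ref{transfer} and Proposition~\ref{desc}.
\end{proof}

\begin{cor}
There is $c>0$ such that, for all large $n$ and all $r\ge1$, the probability that $r$ independent uniform terms of $\Lambda_n$ form a basis lies between $1-(1-c)^r$ and $1-c^r$. For $r=r(n)$, it tends to $1$ if and only if $r(n)\to\infty$.
\end{cor}

\begin{proof}
The terms form a basis if one of them is universal. They do not if all of them are convertible to closed descending terms.
\end{proof}

\subsection{Adding two affine combinators}

Every combination of $\cC$ and $\cK$ is strongly normalizing, since each reduction step decreases its size. Yet these two terms supply all that a random term may lack.

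\begin{thm}\label{withCK}
The set of terms $M$ such that $\{M,\cC,\cK\}$ is a basis has density $1$.
\end{thm}

\begin{proof}
Consider the pattern with seven sites, all of exponent $9/10$, and the two frames
\[
G_5\equiv y_1\hole\,y_4,\qquad G_7\equiv y_2\hole\,y_4\,(y_3\,y_6).
\]
For the three non-empty sets $\Gamma$, the pair $(e(\Gamma),\alpha(\Gamma))$ is $(2,\,2.7)$, $(4,\,4.5)$ or $(6,\,6.3)$. By Lemmas~\ref{background} and~\ref{second}(ii) and Corollary~\ref{transfer}, the terms with an isolated realization have density $1$. Let $M$ be such a term and let $\A=\gen{M,\cC,\cK}$. We have $\cI=\cC\cK\cK\in\A$ and $f^v=\cC fv$. It remains to verify hypothesis (ii) of Lemma~\ref{criterion}.

We follow the spine, giving the value $\cI$ to all variables except $y_1,y_2,y_3,y_4,y_6$. Every side term of an ordinary frame then becomes convertible to $\cI$. So crossing an ordinary frame $F_j$ needs no arguments and adds at most $m_j$ copies of $\cI$ to the pending terms. Thus \eqref{pending} still holds, and by Lemma~\ref{clear} nothing is pending at any $\lambda y_i$.

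The same is true if we start from $N_{s_5+1}[\sigma]$ with nothing pending. We then reach $\lambda y_6$ after supplying a non-empty list $\vec d$ of copies of $\cI$, whose length depends only on $M$. Let $h\equiv\lambda x.x\,\vec d$. Then $h=\cI^{\vec d}\in\A$.

Put $y_1:=h$, $y_2:=\cK f$, $y_3:=g$ and $y_4:=y$. We enter $F_{s_5}$ with the term
\[
h\;N_{s_5+1}[\sigma]\;y=N_{s_5+1}[\sigma]\;\vec d\;y ,
\]
so $y_6$ also receives the value $y$. Supplying further copies of $\cI$, we enter $F_{s_7}$ with the term $\cK f\,J\,y\,(g\,y)=f\,y\,(g\,y)$. This is an identity of the form \eqref{idS} with $\vec c_2$ and $\vec c_3$ non-empty, as required.
\end{proof}

\section{Combinatory logic}\label{cl}

For random combinations of $\cS$, $\cK$ and $\cI$, the analogues of Theorems~\ref{main} and~\ref{total} hold for a trivial reason (compare \cite{BGZ}). There are $3^{n+1}\Cat(n)$ such combinations with $n$ applications. If $X$ is a fixed one with $m$ applications, those of the form $\cK\,X\,t$ therefore have density $12^{-m-2}$. Every convertibility class thus has positive lower density, because a positive proportion of combinators consist of a small program followed by dead code.

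No such argument applies to $\lambda$-terms, where every convertibility class has density $0$. Indeed, if a strongly normalizing term begins with $m$ abstractions, so does its normal form. Within one class this bounds $m$, and Fact~\ref{known}(iii) applies. Hence no finite collection of one-point bases, however padded, accounts for Theorem~\ref{main}.

\section{Discussion}\label{discussion}

The absence of a zero-one law comes from two kinds of accident. One is a variable used immediately under its binder, as in $G_{16}$. It allows a combination of copies of $M$ to insert a constant after one of its inputs. The other is a redex that erases the rest of the spine, as in $G_{22}$. In the first $\delta k$ levels, each kind has an expected number of occurrences of constant order. When the erasing redex comes before any occurrence of positive balance, the term generates only programs whose lazy evaluation terminates.

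\subsection{Future work and open questions}

\begin{enumerate}[(1)]
\item Does the proportion of universal terms converge, and to what value? Our sufficient condition is far from necessary.
\item What happens for other notions of size? Our proofs use the fact that an abstraction costs as much as an application together with a variable. When variables have size $1$, we expect erasing redexes to appear much earlier and universal terms to have density $0$. We have not proved this.
\item Proposition~\ref{desc} concerns lazy evaluation only. What is the proportion of terms $M$ for which normalization, or convertibility, of combinations of copies of $M$ is undecidable?
\end{enumerate}

\subsection{Possible applications}

The results of \cite{DGKRTZ} suggest that a uniform random term is a poor test input for an evaluator, since it almost never diverges. Combinations of random terms are much richer. The combinations of $r$ random terms miss some closed term, up to convertibility, with probability exponentially small in $r$. It would be useful to know how large a combination must be before it exhibits a given behavior.

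\end{document}
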